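\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bA{\mathbb{A}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\fd{\mathfrak{d}}
\def\Wo{\mathring{W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Parabolic equations in arbitrary convex domains]{Parabolic equations in arbitrary convex domains with partially BMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p\in(1,2]$, we show that the Dirichlet problem for non-divergence form parabolic equations is uniquely solvable in $W^{1,2}_p$ in every convex domain, bounded or not, with constants independent of the domain. The leading coefficients may be merely measurable in time and in one spatial direction, which can change from cylinder to cylinder, and have small mean oscillations in the remaining directions. The diagonal coefficient in the distinguished direction may be rough in only one of the two variables. The range of $p$ is sharp. The proof rests on a general principle: when $p\le2$, a $W^{1,2}_p$-estimate that holds in all half spaces holds in all convex domains.
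\end{abstract}

\maketitle

\section{Introduction}

We study the Dirichlet problem for second-order parabolic equations in non-divergence form, in a cylinder whose base is a convex domain. Nothing but convexity is required of the domain, and the coefficients are discontinuous. Our aim is to bound $u_t$ and $D^2u$ in $L_p$ without weights.

In the whole space and in smooth domains, such bounds are known for large classes of coefficients. The theory for VMO coefficients goes back to \cite{CFL,BC}. Krylov \cite{Kr07} allowed the coefficients to be merely measurable in time. Measurability in one spatial variable was treated in \cite{KK07,Do12}, and in \cite{Kr09} the distinguished direction was allowed to vary. Some structure is indispensable: Dong and Li \cite{DL26} recently showed that for every $p\ne2$ the estimate can fail in one space dimension if the coefficient is measurable in both $t$ and $x$.

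Less is known in non-smooth convex domains. For the Laplacian, the $W^2_2$-estimate is classical \cite{Gr85}, and the case $p\in(1,2)$ is due to Adolfsson \cite{Ad93} and Fromm \cite{Fr93}. Wood \cite{Wo07} treated the heat equation. For coefficients measurable in time, weighted estimates in wedges and cones can be found in \cite{KN14,KLS}. Elliptic equations with variable coefficients were studied in convex wedges and polygons by Dong \cite{Do13}, and in three-dimensional polyhedra by Qiu and Tang \cite{QT}; see also \cite{Qi25}. The closest work to ours is that of Dong and Kim \cite{DK14}. For $p\in(1,2]$, they proved the $W^{1,2}_p$-solvability in the wedges $\{x_1,\dots,x_k>0\}$ when $a^{ij}=a^{ij}(t,x_d)$ and $a^{dd}$ depends on only one of the two variables. They deduced it for simple convex polytopes when $a^{ij}=a^{ij}(t)$. In a half space they also allowed small mean oscillations around coefficients depending on one fixed tangential variable. Their method differentiates the equation along the edges of the wedge, and so is tied to this geometry.

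In this paper we extend all of these Dirichlet results of \cite{DK14} to every convex domain (Theorem \ref{thm1}). The constants do not depend on the domain, not even through its Lipschitz character. The direction of measurability need not be related to the boundary and may vary, and small mean oscillations are allowed in the whole range $p\in(1,2]$. As far as we know, in a general convex domain the result is new even for $a^{ij}=a^{ij}(t)$, and even for elliptic equations with VMO coefficients. We do not consider the Neumann problem.

The delicate case is $p=2$. The usual perturbation arguments for VMO coefficients need an estimate for the frozen operator at an exponent larger than $p$, and in convex domains there is none above $2$. We therefore perturb only in half spaces, and then pass to convex domains by a principle which uses no structure of the coefficients (Theorem \ref{thm2}). Near a boundary point, at scale $r$, we compare $u$ with a solution in the supporting half space. The resulting error in $D^2u$ is of size $\beta\mu/r$, where $\beta$ measures the flatness of the boundary and $\mu$ is the slope of $u$. By the maximum principle, the slope of a solution of the homogeneous equation drops by a factor $1-c\beta$ from one scale to the next. Integrating this decay against the mean curvature measure of the boundary, we show that the errors are summable in $L_p$ when $p\le2$ (Proposition \ref{hardy}).

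Several ingredients come from earlier work. The decay by the factor $1-c\beta$ was proved for elliptic equations by Apushkinskaya and Nazarov \cite{AN16}; see also \cite{LW06}. Summing interior estimates over Whitney regions was used for $C^{1,\alpha}$ domains in \cite{LLZ}. In half spaces we use the multipliers and the divergence structure from \cite{DK14}, a level set argument in the manner of \cite{CP98,Sh05}, and \v{S}ne\u{\i}berg's theorem, which is used for a similar purpose in \cite{DL26}.

The results are stated in Section \ref{sec2}. Section \ref{sec3} treats half spaces of arbitrary orientation. Section \ref{sec4} contains the geometric lemmas and the boundary decay. In Section \ref{sec5} we prove the a priori estimate in smooth convex domains, and in Section \ref{sec6} we finish the proofs of the two theorems.

\section{Main results}\label{sec2}

Let $d\ge2$. A \emph{convex domain} is any nonempty open convex subset of $\bR^d$. We put $\bR_T=(-\infty,T)$ and
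$$
Q_r(t,x)=(t-r^2,t)\times B_r(x),\qquad C_r(t,x)=(t-r^2,t+r^2)\times B_r(x).
$$
The center is omitted when it is the origin, and a superscript $+$ denotes intersection with $\{x_1>0\}$. For $E\subset\bR^d$ we write $Q\cap E$ for $Q\cap(\bR\times E)$. For $q\ge1$, set
$$
(h)_{q,D}=\Big(\frac1{|D|}\int_D|h|^q\Big)^{1/q},\qquad \cM_qh(t,x)=\sup_{C\ni(t,x)}(h)_{q,C},
$$
where $C$ runs over the cylinders $C_r(s,y)$. These are the balls of a doubling metric, so $\cM_q$ is of weak type $(q,q)$ and is bounded on $L_p$ for $p>q$.

The space $\Wo^{1,2}_p(\bR_T\times\Omega)$ consists of all $u$ such that $u,Du,D^2u,u_t\in L_p(\bR_T\times\Omega)$ and, for almost every $t$, $u(t,\cdot)$ lies in the closure $\Wo^1_p(\Omega)$ of $C_0^\infty(\Omega)$ in $W^1_p(\Omega)$. We abbreviate
$$
\cD_\lambda u=(\lambda u,\ \lambda^{1/2}Du,\ D^2u,\ u_t),\qquad Pu=-u_t+a^{ij}D_{ij}u .
$$
The matrix $a=(a^{ij})$ is always measurable on $\bR^{d+1}$, symmetric (which is no restriction), and satisfies, for some $\delta\in(0,1)$,
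\begin{equation}\label{ell}
\delta|\xi|^2\le a^{ij}\xi_i\xi_j\le\delta^{-1}|\xi|^2,\qquad \xi\in\bR^d.
\end{equation}
Let $\bA$ be the set of such matrices $\bar a$ for which, \emph{in some orthonormal coordinate system} of $\bR^d$,
$$
\bar a^{ij}=\bar a^{ij}(t,x_d),\quad\text{and}\quad \bar a^{dd}=\bar a^{dd}(t)\ \text{ or }\ \bar a^{dd}=\bar a^{dd}(x_d).
$$

\begin{assumption}[$\gamma,R_0$]\label{ass}
For every cylinder $C=C_r(t,x)$ with $r<R_0$ there is $\bar a\in\bA$, depending on $C$, such that $(a-\bar a)_{1,C}\le\gamma$.
\end{assumption}

Here $R_0\in(0,\infty]$. The assumption holds for every $\gamma>0$, with a suitable $R_0$, if $a$ is measurable in $t$ and VMO in $x$.

\begin{theorem}[The Dirichlet problem]\label{thm1}
Let $p\in(1,2]$. There are positive constants $\gamma$, $N_0$, and $N$, depending only on $d$, $\delta$, and $p$, with the following property. Let $\Omega$ be a convex domain and $T\in(-\infty,\infty]$. Suppose that Assumption \ref{ass} $(\gamma,R_0)$ holds and that $b=(b^i)$ and $c$ are measurable with $|b|\le\Lambda$, $|c|\le\Lambda^2$. Let $\lambda\ge N_0(R_0^{-2}+\Lambda^2)$. If $u\in\Wo^{1,2}_p(\bR_T\times\Omega)$ and
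\begin{equation}\label{eq}
-u_t+a^{ij}D_{ij}u+b^iD_iu+cu-\lambda u=f\quad\text{in }\bR_T\times\Omega,
\end{equation}
then
\begin{equation}\label{est}
\|\cD_\lambda u\|_{L_p(\bR_T\times\Omega)}\le N\|f\|_{L_p(\bR_T\times\Omega)}.
\end{equation}
If in addition $\lambda>0$, then for every $f\in L_p(\bR_T\times\Omega)$ equation \eqref{eq} has a unique solution in $\Wo^{1,2}_p(\bR_T\times\Omega)$.
\end{theorem}

Taking $R_0=\infty$ and $\Lambda=0$ gives the following.

\begin{corollary}\label{cor}
Let $p\in(1,2]$, $a\in\bA$, and $b=c=0$. In every convex domain, \eqref{est} holds for all $\lambda\ge0$ with $N=N(d,\delta,p)$, and \eqref{eq} is uniquely solvable for all $\lambda>0$.
\end{corollary}

The case $\Omega=\{x_1,\dots,x_k>0\}$ of the corollary, with $x_d$ as the distinguished variable, is \cite[Theorem 2.1]{DK14}. Theorem \ref{thm1} also contains \cite[Theorem 6.2]{DK14}.

Our second theorem is the principle behind Theorem \ref{thm1}. Smoothness of the coefficients is only a qualitative assumption in it.

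\begin{theorem}[From half spaces to convex domains]\label{thm2}
Let $p\in(1,2]$ and $\lambda_0,K>0$, and let $a$ be smooth with bounded derivatives. Suppose that for every half space $H$, every $\lambda\ge\lambda_0$, and every $u\in\Wo^{1,2}_p(\bR\times H)$,
\begin{equation}\label{hyp}
\|\cD_\lambda u\|_{L_p(\bR\times H)}\le K\|(P-\lambda)u\|_{L_p(\bR\times H)}.
\end{equation}
Then for every convex domain $\Omega$, $\lambda\ge\lambda_0$, and $f\in L_p(\bR\times\Omega)$, the equation $(P-\lambda)u=f$ has a unique solution $u\in\Wo^{1,2}_p(\bR\times\Omega)$, and
$$
\|\cD_\lambda u\|_{L_p(\bR\times\Omega)}\le N(d,\delta,p,K)\|f\|_{L_p(\bR\times\Omega)}.
$$
If $f=0$ for $t<T$, then $u=0$ for $t<T$.
\end{theorem}

\begin{remark}
Both theorems fail for every $p>2$, already for the heat equation. The example is well known \cite{Gr85}. Let $\Omega$ be a dihedral wedge of opening $\theta_0<\pi$ with $(2-\pi/\theta_0)p>2$, and let $u=\zeta\operatorname{Im}(x_1+ix_2)^{\pi/\theta_0}$, where $\zeta$ is a cut-off function equal to $1$ near the origin. Then $-u_t+\Delta u-\lambda u$ is bounded and has compact support, but $D^2u\notin L_p$.
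\end{remark}

\begin{remark}
Suppose that the coefficients in Theorem \ref{thm1} do not depend on $t$, and put $L=a^{ij}D_{ij}+b^iD_i+c$. Applying \eqref{est} to $u(x)\zeta(t/n)$ with $\zeta\in C_0^\infty(\bR)$ and letting $n\to\infty$, we obtain
$$
\lambda\|u\|_{L_p(\Omega)}+\lambda^{1/2}\|Du\|_{L_p(\Omega)}+\|D^2u\|_{L_p(\Omega)}\le N\|Lu-\lambda u\|_{L_p(\Omega)}
$$
for $u\in W^2_p(\Omega)\cap\Wo^1_p(\Omega)$. For $\lambda>0$, solvability follows by the method of continuity in smooth bounded convex subdomains and a weak limit.
\end{remark}

\section{Equations in half spaces}\label{sec3}

In this section $H$ is an arbitrary half space, $X_\sigma=\Wo^{1,2}_\sigma(\bR\times H)$, and $\|\cdot\|_\sigma$ is the norm of $L_\sigma=L_\sigma(\bR\times H)$. The constants must not depend on the angle between $\partial H$ and the direction of measurability, so we cannot reduce to \cite{DK14} by a linear change of variables.

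We use two classical facts for $\sigma\in(1,\infty)$. Smooth compactly supported functions on $\bR\times\overline H$ that vanish on $\bR\times\partial H$ are dense in $X_\sigma$. For $\lambda>0$, the operator $-\partial_t+\Delta-\lambda:X_\sigma\to L_\sigma$ has an inverse $S_\lambda$, independent of $\sigma$, and $\|\cD_\lambda S_\lambda f\|_\sigma\le N(d,\sigma)\|f\|_\sigma$.

\subsection{Auxiliary results}

\begin{lemma}\label{snei}
Let $p\in(1,\infty)$ and $\lambda>0$. Suppose that $P-\lambda:X_p\to L_p$ is invertible and $\|\cD_\lambda u\|_p\le K\|(P-\lambda)u\|_p$ on $X_p$. There are $\varepsilon,N>0$, depending only on $d,\delta,p,K$, such that the same is true with $\sigma$ and $N$ in place of $p$ and $K$ whenever $|\sigma-p|\le\varepsilon$. The inverses agree on $L_p\cap L_\sigma$.
\end{lemma}

\begin{proof}
We use \v{S}ne\u{\i}berg's theorem in the quantitative form of \cite[Theorem A.1]{ABES}. If an operator $A$ is bounded on $L_{p_0}$ and $L_{p_1}$ and invertible on $L_p$, where $p_0<p<p_1$, then it is invertible on $L_\sigma$ for $\sigma$ near $p$, with consistent inverses. The size of the neighborhood and the norms of the inverses are controlled by the exponents, the norms of $A$ on $L_{p_0}$ and $L_{p_1}$, and the norm of $A^{-1}$ on $L_p$. It suffices to take $A=(P-\lambda)S_\lambda$.
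\end{proof}

For $\bar a\in\bA$ let $\bar P$ be the corresponding operator, written in coordinates adapted to $\bar a$. Put $m=1$ if $\bar a^{dd}=\bar a^{dd}(t)$, and $m=\bar a^{dd}(x_d)$ otherwise. Then $\hat a=\bar a/m$ depends only on $(t,x_d)$, and $\hat a^{dd}$ is independent of $x$.

\begin{lemma}\label{L2}
For $\bar a\in\bA$ and $\lambda>0$, the operator $\bar P-\lambda:X_2\to L_2$ is invertible and $\|\cD_\lambda u\|_2\le N(d,\delta)\|(\bar P-\lambda)u\|_2$.
\end{lemma}

\begin{proof}
Since $\tau\bar a+(1-\tau)I\in\bA$ for $\tau\in[0,1]$, by the method of continuity we only need the estimate. We may take $u$ smooth with compact support and $\bar a$ smooth. Let $f=(\bar P-\lambda)u$ and let $n$ be the inner unit normal of $H$. We claim that for fixed $i,j$, and $k<d$ (no summation),
\begin{equation}\label{null}
\int_H\hat a^{ij}(D_{ij}uD_{kk}u-D_{ik}uD_{jk}u)\,dx=0.
\end{equation}
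By symmetry assume $i\le j$. Then $\hat a^{ij}$ depends on neither $x_i$ nor $x_k$. The expression in parentheses equals $D_i(D_juD_{kk}u)-D_k(D_juD_{ik}u)$. The constant vector field $Y=n_iD_k-n_kD_i$ is tangent to $\partial H$, and $Du=gn$ on $\partial H$ with $g=n\cdot Du$. So the integral equals
$$
-\int_{\partial H}\hat a^{ij}D_ju\,Y(D_ku)=-\frac{n_jn_k}2\int_{\partial H}Y(\hat a^{ij}g^2)=0 .
$$

Multiply the equation by $m^{-1}D_{kk}u$, where $k<d$, and integrate over $\bR\times H$. The term with $u_t$ vanishes and the term with $\lambda$ is nonnegative. By \eqref{null} we get $\|DD_ku\|_2\le N\|f\|_2$. Hence $\|-u_t+\bar a^{dd}D_{dd}u-\lambda u\|_2\le N\|f\|_2$. Multiplying this expression by $D_{dd}u$ gives in the same way $\|D_{dd}u\|_2\le N\|f\|_2$. Finally,
$$
\|u_t\|_2^2+\lambda^2\|u\|_2^2=\|u_t+\lambda u\|_2^2\le N\|f\|_2^2
$$
and $\|Du\|_2^2\le\|u\|_2\|\Delta u\|_2$.
\end{proof}

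\subsection{The adjoint problem}
Let $v,F\in L_\sigma$, extended by zero to $\bR^{d+1}$, and let $\sigma'=\sigma/(\sigma-1)$. We say that $v$ solves the adjoint problem for $P$ with datum $F$ if
\begin{equation}\label{adj}
\int v\,(P-\lambda)\phi=\int F\cdot\cD_\lambda\phi\qquad\text{for all }\phi\in X_{\sigma'}.
\end{equation}
By Lemmas \ref{snei} and \ref{L2}, we can fix $s=s(d,\delta)\in(1,2)$ such that $\bar P-\lambda:X_{s'}\to L_{s'}$ is invertible, with a uniform estimate, for all $\bar a\in\bA$ and $\lambda>0$. By duality, for every $F\in L_s$ the adjoint problem for $\bar P$ has a unique solution $v\in L_s$, and
\begin{equation}\label{adjs}
\|v\|_s\le N(d,\delta)\|F\|_s .
\end{equation}

\begin{lemma}\label{moser}
If $F=0$ in $C_{2r}(t_0,x_0)$, this solution satisfies
$$
\|v\|_{L_\infty(C_r(t_0,x_0))}\le N(d,\delta)\,(v)_{s,C_{2r}(t_0,x_0)} .
$$
\end{lemma}

\begin{proof}
By \eqref{adjs} we may assume $F\in C_0^\infty(\bR\times H)$. The right-hand side of \eqref{adj} is then $\int g\phi$, where $g\in C_0^\infty(\bR\times H)$ vanishes in $C_{2r}(t_0,x_0)$. Put $\tilde a^{id}=2\hat a^{id}$ and $\tilde a^{di}=0$ for $i<d$, and $\tilde a^{ij}=\hat a^{ij}$ otherwise. Then $D_i(\tilde a^{ij}D_j\phi)=\hat a^{ij}D_{ij}\phi$. Let $V\in L_2(\bR;\Wo^1_2(H))$ be the energy solution of the backward equation
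$$
m^{-1}V_t+D_j(\tilde a^{ij}D_iV)-\lambda m^{-1}V=g .
$$
Testing with $\phi\in X_2$ gives $\int m^{-1}V(\bar P-\lambda)\phi=\int g\phi$. For $h\in C_0^\infty(\bR\times H)$, the function $\phi=(\bar P-\lambda)^{-1}h$ belongs to $X_2\cap X_{s'}$. Thus $\int m^{-1}Vh=\int vh$, that is, $v=V/m$.

The zero extension of $|V|$ satisfies $m^{-1}|V|_t+D_j(\tilde a^{ij}D_i|V|)\ge0$ weakly in $C_{2r}(t_0,x_0)$. The bi-Lipschitz change of variable $y_d=\int_0^{x_d}m^{-1}$ removes the factor $m^{-1}$. Moser's local bound for nonnegative subsolutions, which holds with any positive exponent (see \cite[Chapter VI]{Li96}), and a covering argument now give the assertion.
\end{proof}

\begin{proposition}\label{half}
Let $p\in(1,2]$. There are $\gamma,N_0,K>0$, depending only on $d,\delta,p$, such that under Assumption \ref{ass} $(\gamma,R_0)$ the estimate \eqref{hyp} holds for every half space and all positive $\lambda\ge N_0R_0^{-2}$.
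\end{proposition}

\begin{proof}
We may assume $R_0<\infty$. Let $\sigma=p'\ge2$. We first prove that
\begin{equation}\label{adjest}
\|v\|_\sigma\le N\|F\|_\sigma
\end{equation}
whenever $v,F\in L_\sigma$ satisfy \eqref{adj}.

\emph{Step 1.} Suppose that $v$ and $F$ vanish outside a cylinder $C^*$ of radius $R_0/2$. Then $v,F\in L_s$, and \eqref{adj} holds on $X_{s'}$ by density. Fix $s_1\in(s,2)$ and put
$$
h=\cM_sF+\gamma^{1/s-1/s_1}\cM_{s_1}v .
$$
Consider concentric cylinders $C_r\subset C_{2r}\subset C_{4r}$ with any center. Take $\bar a\in\bA$ associated with $C_{4r}$ if $4r<R_0$, and with $C^*$ otherwise. In both cases $((a-\bar a)1_{C^*})_{1,C_{4r}}\le\gamma$. The function $v$ solves the adjoint problem for $\bar P$ with a datum $\tilde F$ such that $|\tilde F|\le|F|+|a-\bar a||v|$. Write $v=v_1+v_2$, where $v_1$ is the solution with datum $\tilde F1_{C_{4r}}$. By \eqref{adjs}, H\"older's inequality, and Lemma \ref{moser},
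\begin{equation}\label{split}
(v_1)_{s,C_{4r}}\le N\inf_{C_{4r}}h,\qquad
\|v_2\|_{L_\infty(C_{2r})}\le N\inf_{C_{4r}}\cM_sv+N\inf_{C_{4r}}h .
\end{equation}

For $\tau>0$, the set $E_\tau=\{\cM_sv>\tau\}$ is open and has finite measure. By Vitali's lemma it is covered by cylinders $C_{r_i}(X_i)\subset E_\tau$ whose closures meet the complement of $E_\tau$, and such that the $C_{r_i/5}(X_i)$ are disjoint. Let $\varepsilon\in(0,1)$, and suppose that $h\le\varepsilon\tau$ somewhere in $C_{r_i}(X_i)$. Use \eqref{split} for this cylinder; it gives $|v_2|\le N\tau$ in $C_{2r_i}(X_i)$.

If a cylinder $C$ of radius at least $r_i/2$ meets $C_{r_i}(X_i)$, then its sixfold dilate leaves $E_\tau$, so $(v)_{s,C}\le N\tau$. Smaller cylinders meeting $C_{r_i}(X_i)$ lie in $C_{2r_i}(X_i)$. Hence for a large $A=A(d,\delta)$,
$$
\{\cM_sv>A\tau\}\cap C_{r_i}(X_i)\subset\{\cM_s(v_11_{C_{2r_i}(X_i)})>\tau\}.
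$$
The last set has measure at most $N\varepsilon^s|C_{r_i}|$. Summing in $i$,
$$
|\{\cM_sv>A\tau,\ h\le\varepsilon\tau\}|\le N\varepsilon^s|E_\tau| .
$$
Integrate against $\tau^{\sigma-1}d\tau$ and take $\varepsilon$ small. This gives
$$
\|v\|_\sigma\le N\|h\|_{L_\sigma(\bR^{d+1})}\le N\|F\|_\sigma+N\gamma^{1/s-1/s_1}\|v\|_\sigma,
$$
and \eqref{adjest} follows for small $\gamma$.

\emph{Step 2.} Let $\zeta$ be smooth and supported in a cylinder of radius $R_0/2$, with $0\le\zeta\le1$ and $|\zeta_t|+|D^2\zeta|+|D\zeta|^2\le NR_0^{-2}$. Using $\zeta\phi$ in \eqref{adj}, we see that for $\lambda R_0^2\ge1$ the function $\zeta v$ solves the adjoint problem with a datum bounded by
$$
N\big(|F|+\lambda^{-1/2}R_0^{-1}|v|\big)1_{\supp\zeta}.
$$
Apply Step 1 and sum the $\sigma$-th powers over a partition of unity with bounded overlap. This proves \eqref{adjest} when $\lambda\ge N_0R_0^{-2}$.

\emph{Step 3.} Give $X_p$ the norm $\|\cD_\lambda u\|_p$. By the Hahn--Banach theorem, every functional on $X_p$ has the form $\int F\cdot\cD_\lambda\phi$, with $\|F\|_\sigma$ equal to its norm. So \eqref{adjest} is a lower bound for $(P-\lambda)^*:L_\sigma\to X_p^*$. It also holds for the coefficients $\tau a+(1-\tau)I$, which satisfy the same assumption. By the method of continuity, $(P-\lambda)^*$ is invertible. Therefore so is $P-\lambda$, with the same bound.
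\end{proof}

\section{Geometry of the boundary and decay of solutions}\label{sec4}

In this section and the next, $\Omega$ is a bounded convex domain with smooth boundary and $a$ is smooth with bounded derivatives. No constant depends on $\Omega$ or on the smoothness of $a$.

\subsection{Flatness and curvature}
Let $\rho(x)=\dist(x,\partial\Omega)$. For $z\in\partial\Omega$ let $n(z)$ be the inner unit normal and $\ell_z(x)=(x-z)\cdot n(z)$, so that $\ell_z>0$ in $\Omega$. Let $\nu$ be the measure $(\kappa_1+\dots+\kappa_{d-1})\,dS$ on $\partial\Omega$, where $\kappa_i\ge0$ are the principal curvatures. Define
\begin{gather*}
\beta(z,r)=r^{-1}\max\{\ell_z(x):x\in\overline{B_r(z)}\setminus\Omega\}\in[0,1],\\
\omega(z,r)=r^{2-d}\nu(B_r(z)),\qquad \vartheta(z,r)=|\Omega\cap B_r(z)|/|B_r| .
\end{gather*}
These quantities are invariant under scaling. By convexity, $\vartheta$ is nonincreasing in $r$. We write $x=(x_1,x')$.

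\begin{lemma}\label{geom}
Let $z\in\partial\Omega$ and $r>0$.

\emph{(i)} $\omega(z,r)\le N(d)\beta(z,8r)$. In particular $\omega\le N(d)$.

\emph{(ii)} $|\{x\in\Omega\cap B_r(z):\rho(x)<\theta r\}|\le N(d)\theta r^d$ for all $\theta>0$.

\emph{(iii)} For each $\eta\in(0,1)$ there are $N$ and an integer $l\ge1$, depending only on $d$ and $\eta$, such that $\vartheta(z,r)\ge\eta$ implies $\beta(z,8^{-l}r)\le N\omega(z,r)$.
\end{lemma}

\begin{proof}
Assume $z=0$ and $r=1$, and write $\ell=\ell_0$.

(i) Let $\beta=\beta(0,8)$, and let $\fd$ be the signed distance to $\partial\Omega$, negative in $\Omega$. It is convex and $1$-Lipschitz on $\bR^d$. We claim that $0\le\fd+\ell\le N\beta$ in $B_3$. The lower bound holds since $\Omega\subset\{\ell>0\}$. The upper bound is trivial if $\beta\ge1/8$. Otherwise $\Omega$ contains $B_8\cap\{\ell>8\beta\}$, whose signed distance function equals $8\beta-\ell$ in $B_3$. This proves the claim.

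In the exterior coordinates $x=y-\tau n(y)$, where $y\in\partial\Omega$ and $\tau>0$,
$$
\Delta\fd\,dx=\sum_i\frac{\kappa_i}{1+\tau\kappa_i}\prod_j(1+\tau\kappa_j)\,dS\,d\tau\ge d\nu\,d\tau .
$$
Take $0\le\zeta\in C_0^\infty(B_3)$ equal to $1$ in $B_2$. Since $\Delta\fd$ is a nonnegative measure,
$$
\nu(B_1)\le\int\zeta\,\Delta\fd=\int(\fd+\ell)\Delta\zeta\le N\beta .
$$

(ii) A convex subset of $B_1$ has perimeter at most $d|B_1|$. Apply this to $\{x\in\Omega\cap B_1:\rho>\tau\}$ and use the coarea formula.

(iii) By the same argument, the volume of $\Omega\cap B_1$ is at most $d|B_1|$ times its inradius. So $\Omega\cap B_1$ contains a ball $B_{4\varepsilon}(y)$ with $\varepsilon=\eta/(4d)$, and $4\varepsilon\le|y|<1$. Choose coordinates so that $y=|y|e_1$. For $|x'|<4\varepsilon$ put $\varphi(x')=\inf\{x_1:(x_1,x')\in\Omega\}$. This function is convex, $\varphi(0)=0$, and $\varphi\le1$. Hence $\varphi\ge-1$, and $|D\varphi|\le2/\varepsilon$ for $|x'|<3\varepsilon$.

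Fix $R=8^{-l}$ with $2R(1+2/\varepsilon)<1$. The graph of $\varphi$ over $\{|x'|<2R\}$ lies in $\partial\Omega\cap B_1$, and on it $\Delta\varphi\,dx'\le N\,d\nu$. Let $\psi(x')=\varphi(x')-D\varphi(0)\cdot x'$. If $x\in\overline{B_R}\setminus\Omega$, then $x_1\le\varphi(x')$, so $\ell(x)\le\psi(x')$. Since $\psi$ is subharmonic and $0\le\psi\le x'\cdot D\psi$,
$$
R\beta(0,R)\le\sup_{|x'|\le R}\psi\le N\int_{|x'|=2R}x'\cdot D\psi\le N\int_{|x'|<2R}\Delta\varphi\le N\nu(B_1).
$$
As $R$ depends only on $d$ and $\eta$, this is (iii).
\end{proof}

Let $r_k=8^{-k}$ for $k\ge0$. Let $Z_k$ be a maximal subset of $\partial\Omega$ whose points are at mutual distance at least $r_k/16$. The balls $B_{r_k/16}(z)$, $z\in Z_k$, cover $\partial\Omega$, and for each $A$ the balls $B_{Ar_k}(z)$ have overlap at most $N(d,A)$. Put
$$
\cM_q^kh(t,z)=\sup_{R\ge r_k}(h)_{q,Q_R(t,z)} .
$$
This is nondecreasing in $k$, and $\cM^k_qh(t,y)\le N(d)\cM_q^kh(t,z)$ if $|y-z|\le r_k$.

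\begin{lemma}\label{carl}
If $1\le q<p$ and $h\in L_p(\bR^{d+1})$, then
$$
\sum_{k\ge0}\sum_{z\in Z_k}r_k^d\int_\bR\big(\cM_q^kh(t,z)\big)^p\,dt\le N(d,p,q)\|h\|_{L_p(\bR^{d+1})}^p .
$$
\end{lemma}

\begin{proof}
For $x$ in the ball $B_{r_k/4}(z-r_kn(z)/2)$ we have $|x-z|<r_k$, so $\cM_q^kh(t,z)\le2\cM_qh(t,x)$. By convexity, $r_k/4<\dist(x,\Omega)<3r_k/4$ in this ball. These balls are therefore disjoint for different $k$, and they have bounded overlap for fixed $k$. The sum is thus at most $N\|\cM_qh\|_{L_p}^p$.
\end{proof}

\subsection{Decay near the boundary}
Subsolutions ($Pv\ge0$) and supersolutions are continuous and are understood in the viscosity sense. If a solution in $Q\cap\Omega$ vanishes continuously on $\partial\Omega$, then its absolute value, extended by zero, is a subsolution in $Q$. We use two standard facts.

\begin{itemize}
\item[(A)] If $v\ge0$ is a subsolution in $Q_R$, then $v\le N(v)_{1,Q_R}$ in $Q_{3R/4}$. If also $v=0$ for $x_1\le0$, then $v\le NR^{-1}(v)_{1,Q_R}\,x_1$ in $Q^+_{R/2}$.
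\item[(B)] Let $D$ be a ball or a half ball, and let $w\ge0$ be a supersolution in $(t_1,0)\times D$. If $w\ge1$ in $(t_1,0)\times B$ for a ball $B\subset D$, then $w\ge c_0>0$ in $(t_2,0)\times D'$ whenever $t_1<t_2<0$ and $D'\Subset D$. If $D=B_8^+$ and $t_1\le-4$, then also $w\ge c_0x_1$ in $Q_1^+$.
\end{itemize}
The first assertions in (A) and (B) come from the Krylov--Safonov local maximum principle and weak Harnack inequality; see \cite[Chapter VII]{Li96} and \cite{Wa92}. The second assertions follow from the first by the usual barriers at a flat boundary. Here $N=N(d,\delta)$, while $c_0$ depends also on the radii, on $t_1,t_2$, and on $\dist(D',\partial D)$.

The next lemma is a parabolic version of an estimate in \cite{AN16}.

\begin{lemma}\label{decay}
Let $z\in\partial\Omega$, and let $v\ge0$ be a subsolution in $Q_{8r}(t,z)$ that vanishes outside $\bR\times\Omega$. If $v\le M\ell_z$ in $Q_{8r}(t,z)\cap\Omega$, then
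$$
v\le(1-c_1\beta(z,r))M\ell_z\quad\text{in }Q_r(t,z)\cap\Omega,
$$
where $c_1=c_1(d,\delta)\in(0,1)$.
\end{lemma}

\begin{proof}
We may assume $(t,z)=0$, $r=M=1$, $\ell_z=x_1$, and $\beta:=\beta(0,1)>0$. Then $w=x_1-v$ is a nonnegative supersolution in $Q_8^+$. Choose $y\in\overline{B_1}\setminus\Omega$ with $y_1=\beta$, and a unit vector $e$ such that $\ell(x):=(x-y)\cdot e>0$ in $\Omega$. Since $y\cdot e\le0<y_1$, we have $e\ne e_1$. Put
$$
\xi=\frac{e_1-e}{|e_1-e|},\qquad y^*=y+2\xi .
$$
Then $|y^*|\le3$, $y_1^*>0$, and $\ell(y^*)\le0$. In $B_2(y^*)$ we have $(x-y)\cdot\xi>0$, that is, $x_1-\beta>\ell(x)$. Hence $x_1>\beta$ on $\overline\Omega\cap B_2(y^*)$.

In $(-64,0)\times B_2(y^*)$, let $w_1=\min\{w,\beta\}$ for $x\in\Omega$ and $w_1=\beta$ for $x\notin\Omega$. Since $w>\beta$ near $\partial\Omega$, the function $w_1$ is a nonnegative supersolution. It equals $\beta$ for $x\in B_{1/2}(y^*-e)$, because this ball lies outside $\Omega$. By (B), $w_1\ge c_0\beta$ in $(-16,0)\times B_1(y^*)$.

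The ball $B=B_{1/4}(y^*+e_1/2)$ lies in $B_1(y^*)\cap\{x_1>1/4\}$. There $w\ge w_1$ for $x\in\Omega$, and $w=x_1>\beta/4$ for $x\notin\Omega$. So $w\ge\min\{c_0,1/4\}\beta$ in $(-16,0)\times B$. A second use of (B) gives $w\ge c_1\beta x_1$ in $Q_1^+$.
\end{proof}

\section{Estimates in smooth convex domains}\label{sec5}

Throughout this section we assume the hypotheses of Theorem \ref{thm2} with $\lambda_0=1$. Unless indicated otherwise, $N=N(d,\delta,p,K)$. We write $\|\cdot\|_p$ for the norm of $L_p(\bR\times\Omega)$. Our goal is the following estimate.

\begin{proposition}\label{smooth}
For all $u\in\Wo^{1,2}_p(\bR\times\Omega)$ we have $\|\cD_1u\|_p\le N\|(P-1)u\|_p$.
\end{proposition}

\subsection{Local estimates}
We recall some consequences of the smoothness of $a$. In a half space or a bounded smooth domain, $P-\lambda$ is invertible for large $\lambda$; see \cite{Li96,Kr08}. An a priori estimate that holds for all $\lambda\ge\lambda_0>0$ therefore gives invertibility for all such $\lambda$, by continuity in $\lambda$. If $f$ is bounded and has compact support, the solution of $(P-\lambda)u=f$ is locally in $W^{1,2}_{d+1}$ and tends to zero at infinity. By the maximum principle and density, $f\le0$ implies $u\ge0$, and the inverse is \emph{causal}: if $f=0$ for $t<T$, then $u=0$ for $t<T$.

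Causality transfers estimates from $\bR$ to $\bR_T$. Indeed, if $u$ is given for $t<T$ and $f=(P-\lambda)u$, extend $u$ by even reflection in $t$. Then $u$ agrees for $t<T$ with the solution whose right-hand side is $f1_{t<T}$.

By Lemma \ref{snei} we can fix exponents $1<q<p<\tilde p$, depending only on $d,\delta,p,K$, such that invertibility and \eqref{hyp} hold in $L_q$ and $L_{\tilde p}$, with a constant $N$, for all half spaces and all $\lambda\ge1$.

\begin{lemma}\label{local}
Let $r\le1$.

\emph{(i)} Let $D=Q_r(t_0,x_0)\cap\Omega$. If $v\in C(\overline D)$ is smooth in $D$ and vanishes on its parabolic boundary, and $Pv$ is bounded, then
$$
\|v\|_{L_q(D)}\le Nr^2\|Pv\|_{L_q(D)}.
$$

\emph{(ii)} Let $D_r$ be either $Q_r(t_0,x_0)$, or $Q_r(t_0,x_0)\cap H$ for a half space $H$ with $x_0\in\partial H$. Let $\sigma\in\{p,\tilde p\}$ and $w\in W^{1,2}_\sigma(D_{r'})$ for all $r'<r$, with $w=0$ on $\partial H$ in the second case. Then
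$$
(|w_t|+|D^2w|)_{\sigma,D_{r/2}}\le N(Pw)_{\sigma,D_r}+Nr^{-2}(w)_{1,D_r}.
$$
\end{lemma}

\begin{proof}
(i) In a half space containing $\overline\Omega$, solve $(P-r^{-2})V=-|Pv|1_D$. Then $V\ge0$ and $\|V\|_{L_q}\le Nr^2\|Pv\|_{L_q(D)}$. The function $\tilde V=e^{1+(t-t_0)/r^2}V$ satisfies $P\tilde V\le-|Pv|$ in $D$. Hence $|v|\le\tilde V\le eV$ in $D$.

(ii) Since \eqref{hyp} is available for $\lambda=r^{-2}$, we may rescale to $r=1$. Let $1/2\le R<R'<1$. Apply the estimate for $t<t_0$ to $\zeta w$, where $\zeta$ is a cut-off function for the pair $D_R\subset D_{R'}$. In the first case use any half space containing $B_1(x_0)$. By the interpolation inequality between $W^{1,2}_\sigma$ and $L_1$,
\begin{align*}
\|w\|_{W^{1,2}_\sigma(D_R)}&\le N\|Pw\|_{L_\sigma(D_1)}+N(R'-R)^{-2}\big\||w|+|Dw|\big\|_{L_\sigma(D_{R'})}\\
&\le N\|Pw\|_{L_\sigma(D_1)}+\tfrac12\|w\|_{W^{1,2}_\sigma(D_{R'})}+N(R'-R)^{-A}\|w\|_{L_1(D_1)}
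\end{align*}
for some $A=A(d,\sigma)$. The usual iteration over the radii removes the middle term.
\end{proof}

By density, we may assume in Proposition \ref{smooth} that $u\in C_0^\infty(\bR\times\overline\Omega)$ and $u=0$ on $\bR\times\partial\Omega$. Fix such a $u$ and put
$$
f=(P-1)u,\qquad G=|Pu|+|u|,\qquad U=|u_t|+|D^2u| .
$$
These functions and $u$ are extended by zero outside $\bR\times\Omega$. By the maximum principle, $|u|$ is bounded by the solution of $(P-1)V=-|f|$ in a half space containing $\overline\Omega$. Hence
\begin{equation}\label{G}
\|G\|_p\le N\|f\|_p .
\end{equation}
For $(t,z)\in\bR\times\partial\Omega$ and $k\ge0$ we write
$$
Q^k=Q_{r_k}(t,z),\qquad \mu_k=r_k^{-1}(u)_{1,Q^k},\qquad G_k=\cM_q^kG(t,z),
$$
and $\beta_k,\omega_k,\vartheta_k$ for the values of $\beta,\omega,\vartheta$ at $(z,r_k)$. Let $v_k$ be the solution of $Pv_k=0$ in $Q^k\cap\Omega$ that equals $u$ on the parabolic boundary, extended by zero to $Q^k$. By Lemma \ref{local} (i),
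\begin{equation}\label{uv}
(u-v_k)_{1,Q^k}\le Nr_k^2G_k .
\end{equation}

\subsection{A Hardy type inequality}

\begin{lemma}\label{slope}
There are $c_2>0$ and $\eta\in(0,1)$, depending only on $d$ and $\delta$, such that
\begin{equation}\label{mu}
\mu_k\le N\sum_{j=0}^ke_{jk}\,r_jG_j,\qquad e_{jk}:=\exp\Big(-c_2\sum_{i=j}^k\omega_i\Big),
\end{equation}
and
\begin{equation}\label{thin}
\mu_k\le Nr_kG_k\quad\text{if }\vartheta_k<\eta .
\end{equation}
\end{lemma}

\begin{proof}
Put $h_0=v_0$ and $h_j=v_j-v_{j-1}$ in $Q^j$ for $j\ge1$. Then $|h_j|$ is a subsolution in $Q^j$ that vanishes outside $\bR\times\Omega$. By \eqref{uv}, and since $|u|\le G$, we have $(h_j)_{1,Q^j}\le Nr_j^2G_j$. In $Q^k$,
$$
u=(u-v_k)+h_k+\sum_{j<k}h_j .
$$
The first two terms contribute at most $Nr_kG_k$ to $\mu_k$. This is admissible in \eqref{mu} because $\omega_k\le N$.

Let $j<k$. By (A), $|h_j|\le Nr_jG_j\ell_z$ in $Q^{j+1}\cap\Omega$. Iterating Lemma \ref{decay}, we get in $Q^k$
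$$
|h_j|\le Nr_kr_jG_j\prod_{i=j+2}^k(1-c_1\beta_i)\le Nr_kr_jG_j\,e_{jk}.
$$
The last step uses $\omega_{i+1}\le N\beta_i$ and $\omega_i\le N$ from Lemma \ref{geom} (i). This proves \eqref{mu}.

If $\vartheta_k<\eta$, then $\vartheta_i<\eta$ for all $i\le k$. By (A), $\sup_{Q^{j+1}}|h_j|\le Nr_j^2G_j$, and for $j<i<k$,
$$
\sup_{Q^{i+1}}|h_j|\le N(d,\delta)(h_j)_{1,Q^i}\le N(d,\delta)\,\eta\sup_{Q^i}|h_j| .
$$
Choose $\eta$ so that $N(d,\delta)\eta\le8^{-3}$. Since $G_j\le G_k$, we obtain $|h_j|\le N8^{j-k}r_k^2G_k$ in $Q^k$. Summing in $j$ gives \eqref{thin}.
\end{proof}

The next proposition is the only place in this section where $p\le2$ is used.

\begin{proposition}\label{hardy}
We have
$$
\sum_{k\ge0}\sum_{z\in Z_k}r_k^d\int_\bR\Big(\frac{\beta_k\mu_k}{r_k}\Big)^p\,dt\le N\|G\|_p^p .
$$
\end{proposition}

\begin{proof}
Take $\eta$ from Lemma \ref{slope} and then $l$ from Lemma \ref{geom} (iii). If $k\le l$, then $\mu_k/r_k\le NG_k$ because $|u|\le G$. If $k>l$ and $\vartheta_{k-l}(z)<\eta$, then by \eqref{thin}
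$$
\mu_k/r_k\le N\mu_{k-l}/r_{k-l}\le NG_k .
$$
Since $\beta_k\le1$, Lemma \ref{carl} bounds the contribution of these pairs $(k,z)$.

For the remaining pairs, $\beta_k(z)\le N\omega_{k-l}(z)$. Let $i=k-l-1\ge0$. For $y\in\partial\Omega\cap B_{r_{k-l}}(z)$ we have $B_{r_{k-l}}(z)\subset B_{r_i}(y)$. So $\omega_{k-l}(z)\le N\omega_i(y)$ and $\mu_k(t,z)\le N\mu_i(t,y)$. Writing one factor $\omega_{k-l}(z)$ as an integral against $\nu$, we obtain
$$
r_k^d\Big(\frac{\beta_k(z)\mu_k(t,z)}{r_k}\Big)^p\le Nr_i^{2-p}\int_{B_{r_{k-l}}(z)}\omega_i(y)^{p-1}\mu_i(t,y)^p\,d\nu(y).
$$
By bounded overlap, these pairs contribute at most
$$
N\int_\bR\int_{\partial\Omega}S\,d\nu\,dt,\qquad S(t,y):=\sum_{k\ge0}r_k^{2-p}\omega_k^{p-1}\mu_k^p .
$$

Fix $t$ and $y\in\supp\nu$, so that all $\omega_j(y)$ are positive. With $e_{k+1,k}=1$, the inequality $e^x-1\ge x$ gives
$$
c_2\omega_je_{jk}\le e_{j+1,k}-e_{jk},\qquad c_2\omega_ke_{jk}\le e_{j,k-1}-e_{jk}.
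$$
Therefore
\begin{equation}\label{schur}
\sum_{j\le k}\omega_je_{jk}\le c_2^{-1},\qquad\sum_{k\ge j}\omega_ke_{jk}\le c_2^{-1}.
\end{equation}
By \eqref{mu}, H\"older's inequality, and the first bound in \eqref{schur},
$$
\mu_k^p\le N\sum_{j\le k}e_{jk}\,\omega_j^{1-p}r_j^pG_j^p .
$$
Since $1<p\le2$ and $e_{jk}\le1$, H\"older's inequality and the second bound give
$$
\sum_{k\ge j}r_k^{2-p}\omega_k^{p-1}e_{jk}\le\Big(\sum_{k\ge j}r_k\Big)^{2-p}\Big(\sum_{k\ge j}\omega_ke_{jk}\Big)^{p-1}\le Nr_j^{2-p}.
$$
Using also $\omega_j^{2-p}\le N$, we conclude that
$$
S(t,y)\le N\sum_jr_j^2\omega_j^{1-p}G_j^p\le N\sum_j\frac{r_j^d\,G_j(t,y)^p}{\nu(B_{r_j}(y))} .
$$

If $z\in Z_j$ and $y\in B_{r_j/16}(z)$, then $\nu(B_{r_j}(y))\ge\nu(B_{r_j/16}(z))$ and $G_j(t,y)\le NG_j(t,z)$. These balls cover $\partial\Omega$, so
$$
\int_{\partial\Omega}S\,d\nu\le N\sum_j\sum_{z\in Z_j}r_j^dG_j(t,z)^p .
$$
Integrating in $t$ and applying Lemma \ref{carl} finishes the proof.
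\end{proof}

\subsection{Estimates of $u_t$ and $D^2u$}
Let $\alpha=1-p/\tilde p>0$, and define the layers
$$
\Sigma_j=\{x\in\Omega:r_{j+1}\le\rho(x)<r_j\},\qquad\Sigma_j^*=\Sigma_{j-1}\cup\Sigma_j\cup\Sigma_{j+1}.
$$

\begin{lemma}\label{step}
Let $J\ge2$ be an integer and $\theta=8^{-J}$. For all $(t,z)\in\bR\times\partial\Omega$ and $k\ge0$,
\begin{multline*}
r_k^{-d-2}\int_{Q^{k+1}\cap\Sigma_{k+J}}U^p\le N\theta^\alpha(U)_{1,Q^k}^p\\
+N_\theta\Big(r_k^{-d-2}\int_{Q^k\cap\Sigma^*_{k+J}}G^p+G_k^p+\Big(\frac{\beta_k\mu_k}{r_k}\Big)^p\Big).
\end{multline*}
Here $N$ is independent of $\theta$, and $N_\theta=N_\theta(d,\delta,p,K,\theta)$.
\end{lemma}

\begin{proof}
All estimates used below are invariant under parabolic scaling, so we write the proof for $r_k=1$, $(t,z)=0$, and $\ell_z=x_1$. Put $v=v_k$, $\beta=\beta_k$, $\mu=\mu_k$, and $E=G_k+\beta\mu$.

\emph{Step 1: comparison with the half space.} By \eqref{uv} and (A), $|v|\le Mx_1$ in $Q_{1/2}^+$, where $M=N(\mu+G_k)$. Let $w$ solve $Pw=0$ in $Q_{1/2}^+$ with $w=v$ on the parabolic boundary. By the maximum principle, $|w|\le Mx_1$. For $x\in B_{1/2}^+\setminus\Omega$ we have $v=0$ and $x_1\le\beta$, so $|v-w|\le M\beta$. The maximum principle in $Q_{1/2}\cap\Omega$ extends this bound to all of $Q_{1/2}^+$. With \eqref{uv} this gives
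\begin{equation}\label{uw}
\|u-w\|_{L_1(Q_{1/2}^+)}\le NE .
\end{equation}

\emph{Step 2: a Poincar\'e inequality.} We claim that for some number $A$,
\begin{equation}\label{poin}
\|u-Ax_1\|_{L_1(Q_{1/2}^+)}\le N(U)_{1,Q_1}+N\beta\mu .
\end{equation}
If $\beta\ge1/8$, take $A=0$. Otherwise let $\Pi=(0,1/2)\times\{|x'|<1/2\}\subset B_1$. The convex set $\Pi\cap\Omega$ has the form $\{\varphi(x')<x_1<1/2\}$ with $0\le\varphi\le\beta$. Fix $\psi\in C_0^\infty(\Pi\cap\{x_1>1/4\})$ with integral $1$, and put
$$
A(t)=\int\psi D_1u\,dx=-\int uD_1\psi\,dx .
$$
Let $A$ be the mean of $A(t)$ over $I=(-1/4,0)$. The second expression shows that $|A|\le N\mu$ and $|A(t)-A|\le N(U)_{1,Q_1}$ on $I$. Poincar\'e's inequality for convex sets gives
$$
\|D_1u(t,\cdot)-A(t)\|_{L_1(\Pi\cap\Omega)}\le N(d)\|D^2u(t,\cdot)\|_{L_1(\Pi\cap\Omega)}.
$$
Hence $\|D_1u-A\|_{L_1(I\times(\Pi\cap\Omega))}\le N(U)_{1,Q_1}$. Since $u=0$ for $x_1\le\varphi(x')$, in $I\times\Pi$ we have
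$$
|u-Ax_1|\le|A|\beta+\int_{\varphi(x')}^{1/2}|D_1u-A|\,dx_1 .
$$
This proves \eqref{poin}.

\emph{Step 3.} The function $w-Ax_1$ solves the homogeneous equation in $Q_{1/2}^+$ and vanishes on $\{x_1=0\}$. By Lemma \ref{local} (ii), \eqref{uw}, and \eqref{poin},
$$
\big\||w_t|+|D^2w|\big\|_{L_{\tilde p}(Q_{1/4}^+)}\le N(U)_{1,Q_1}+NE .
$$
The set $\Gamma=Q_{1/8}\cap\Sigma_{k+J}$ has measure at most $N\theta$ by Lemma \ref{geom} (ii). So by H\"older's inequality,
$$
\int_\Gamma(|w_t|+|D^2w|)^p\le N\theta^\alpha\big((U)_{1,Q_1}+E\big)^p .
$$
Next, cover $\Gamma$ by at most $N_\theta$ cylinders of radius $\theta/64$ whose doubles lie in $Q_{1/4}\cap\Sigma^*_{k+J}$. There $|P(u-w)|\le G$. The interior case of Lemma \ref{local} (ii) and \eqref{uw} give
$$
\int_\Gamma\big(|(u-w)_t|+|D^2(u-w)|\big)^p\le N_\theta\int_{Q_1\cap\Sigma^*_{k+J}}G^p+N_\theta E^p .
$$
The lemma follows from the last two estimates.
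\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
Multiply the estimate of Lemma \ref{step} by $r_k^d$, integrate in $t$, and sum over $z\in Z_k$ and $k\ge0$. The balls $B_{r_{k+1}}(z)$, $z\in Z_k$, cover $\Sigma_{k+J}$, and the layers $\Sigma_j^*$ have bounded overlap. Use Lemma \ref{carl} for $U$ with exponent $1$ and for $G$ with exponent $q$, together with Proposition \ref{hardy}. We obtain
$$
\int_{\bR\times\{\rho<\theta\}}U^p\le N\theta^\alpha\|U\|_p^p+N_\theta\|G\|_p^p .
$$
The interior case of Lemma \ref{local} (ii), applied to $u$ on cylinders of radius $\theta/2$ with bounded overlap, bounds the integral of $U^p$ over $\bR\times\{\rho\ge\theta\}$ by $N_\theta\|G\|_p^p$. Now choose $J$ so that $N\theta^\alpha\le1/2$. Since $\|U\|_p<\infty$, \eqref{G} yields $\|U\|_p+\|u\|_p\le N\|f\|_p$.

It remains to estimate $Du$. If $g$ vanishes at both ends of an interval, then $\|g'\|_{L_p}\le N(\|g''\|_{L_p}+\|g\|_{L_p})$ with $N$ independent of the length. This is the usual interpolation inequality for length at least $1$, and it follows from Rolle's theorem for shorter intervals. Apply it on the chords of $\Omega$ parallel to the axes.
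\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $\lambda\ge\lambda_0$. After a parabolic dilation, $\lambda$ becomes $1$ and \eqref{hyp} holds for all parameters that are at least $1$. So Proposition \ref{smooth} gives the estimate in every bounded smooth convex domain. As recalled in Section \ref{sec5}, solvability and causality in such domains follow.

For a general $\Omega$, take bounded smooth convex domains $\Omega_n\uparrow\Omega$ and let $u_n$ be the solution in $\bR\times\Omega_n$. The zero extensions of $u_n$ are bounded in $L_p(\bR;\Wo^1_p(\Omega))$, and those of $\cD_\lambda u_n$ are bounded in $L_p$. A weak limit is a solution in $\Wo^{1,2}_p(\bR\times\Omega)$ with the required estimate. It vanishes for $t<T$ if $f$ does.

It remains to prove uniqueness. Suppose that $P-\lambda$ is injective for one value $\lambda\ge\lambda_0$. Then every $u$ is the solution just constructed for $f=(P-\lambda)u$, so $\lambda\|u\|_{L_p}\le N\|(P-\lambda)u\|_{L_p}$. Hence $P-\lambda'$ is injective for $|\lambda'-\lambda|<\lambda/N$. It therefore suffices to prove injectivity for large $\lambda$, which may depend on the derivatives of $a$.

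Let $u\in\Wo^{1,2}_p(\bR\times\Omega)$ and $(P-\lambda)u=0$. Then $u$ is smooth in the interior, and by Kato's inequality
\begin{equation}\label{kato}
\int\Big(|u|\psi_t-D_i|u|\,D_j(a^{ij}\psi)-\lambda|u|\psi\Big)\ge0
\end{equation}
for $0\le\psi\in C_0^\infty(\bR\times\Omega)$. By approximation we may take $\psi=\phi\zeta_n$, where
$$
\phi=\exp\big(-(1+t^2+|x|^2)^{1/2}\big),\qquad\zeta_n=\min\{n\rho,1\}.
$$
Here $\rho=\dist(\cdot,\partial\Omega)$, and $\zeta_n=1$ if $\Omega=\bR^d$. The part of \eqref{kato} that contains $D\zeta_n$ equals
$$
-\int D_i(a^{ij}\phi|u|)\,D_j\zeta_n+\int|u|\,D_i(a^{ij}\phi)\,D_j\zeta_n .
$$
The first term is nonpositive, because $\zeta_n$ is concave in $\Omega$ and $|u|\in L_p(\bR;\Wo^1_p(\Omega))$. The second is bounded by a constant times $\int_{\{\rho<1/n\}}\phi|u|/\rho$. This tends to zero, since $u/\rho\in L_p$ by Hardy's inequality in convex domains. Letting $n\to\infty$ and integrating by parts, we get
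$$
\int|u|\big(\phi_t+D_{ij}(a^{ij}\phi)-\lambda\phi\big)\ge0 .
$$
For large $\lambda$ the expression in parentheses is negative everywhere. Thus $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
First let $T=\infty$, $b=c=0$, and $\lambda>0$. For $\varepsilon<R_0/2$, let $a_\varepsilon$ be the mollification of $a$ with a nonnegative kernel supported in $C_\varepsilon$ and bounded by $N(d)/|C_\varepsilon|$. Given $C_r(t,x)$ with $r<R_0/2$, take $\bar a\in\bA$ associated with $C_{r+\varepsilon}(t,x)$. Its mollification $\bar a_\varepsilon$ belongs to $\bA$, and by Fubini's theorem
$$
(a_\varepsilon-\bar a_\varepsilon)_{1,C_r(t,x)}\le\frac{N(d)}{\max\{|C_r|,|C_\varepsilon|\}}\int_{C_{r+\varepsilon}(t,x)}|a-\bar a|\le N(d)\gamma .
$$
So $a_\varepsilon$ satisfies Assumption \ref{ass} $(N(d)\gamma,R_0/2)$. If $\gamma$ is small and $N_0$ is large, Proposition \ref{half} and Theorem \ref{thm2} apply to $a_\varepsilon$ for all positive $\lambda\ge N_0R_0^{-2}$, with constants depending only on $d,\delta,p$.

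Since $a_\varepsilon\to a$ boundedly and almost everywhere, \eqref{est} follows by dominated convergence. For given $f$, a weak limit of the solutions with coefficients $a_\varepsilon$ solves \eqref{eq}. It is unique by \eqref{est}, and it vanishes for $t<T$ if $f$ does.

This causality gives \eqref{est} for finite $T$, by the reflection argument in Section \ref{sec5}. Solvability for finite $T$ follows by extending $f$ by zero. For the lower-order terms, note that
$$
|b^iD_iu+cu|\le(\Lambda\lambda^{-1/2}+\Lambda^2\lambda^{-1})|\cD_\lambda u| .
$$
If $\lambda\ge N_0\Lambda^2$ with $N_0$ large, these terms are absorbed in \eqref{est}, and solvability follows from a Neumann series. Finally, $\lambda=0$ is allowed only when $R_0=\infty$ and $\Lambda=0$. In that case we let $\lambda\downarrow0$ in \eqref{est}.
\end{proof}

\end{document}
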